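\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\msb}{\overline{\rm MS}}

\begin{document}

\title{QED radiation from the lost electron in single-$W$ production:\\
complete first-order correction and NNLL resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single-$W$ events are selected by requiring the electron to stay in a narrow
cone around the beam. Their QED corrections are usually estimated with
leading-logarithmic Structure Functions (SF), at a scale inferred from the
soft-photon limit. Here the radiation from the electron line is calculated
without a soft approximation or a choice of scale. The effect of the angular
cut on the photon flux is obtained in closed form at $O(\alpha^2)$,
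non-logarithmic terms included, at leading power in the electron mass and in
the cone angle. Together with known results, it completes the relative
$O(\alpha)$ correction to the production of an on-shell $W$ in this limit. The
photonic corrections to the electron line are then summed to
next-to-next-to-leading logarithmic (NNLL) accuracy. They take an SF form, with
the scale $2E\tan(\theta_e/2)$ and a time-like evolution kernel. Of two scales
proposed earlier for this line, one is shown to give half of the leading
logarithm, and the other to fail at the next-to-leading one.
\end{abstract}

\section{Introduction}

When the electron of the reaction
\begin{equation}
e^+e^-\to e^-\bar\nu_e W^+,\qquad W^+\to u\bar d,
\end{equation}
is scattered by less than a small angle $\theta_c$, the cross section is
dominated by the collision of an almost real photon with the positron. This
single-$W$ signature probes the $WW\gamma$ vertex, and its rate grows with the
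collider energy~\cite{lep}.

Montagna, Moretti, Nicrosini, Pallavicini and Piccinini~\cite{mmnpp} pointed out
that the centre-of-mass energy is the wrong scale for QED radiation in this
process. They attached to each beam a leading-logarithmic (LL) SF with its own
scale $\Lambda_\mp$, fixed by the double logarithms of soft and collinear
emission. For the electron line their result, and a simpler ansatz which they
also considered, are
\begin{equation}\label{old}
\Lambda_-^2=4E^2\,\frac{(1-\cos\theta_e)^2}{\delta^2},\qquad
\Lambda_{-,\rm naive}^2=Q^2 .
\end{equation}
Here $E$ is the beam energy, $\theta_e$ the electron angle, $\delta$ a
calorimetric resolution angle and $Q^2$ the virtuality of the exchanged photon.
Radiation is turned off for $\Lambda_-<2m$, where $m$ is the electron mass.

Later treatments used parton showers~\cite{kurihara}, soft-photon
exponentiation~\cite{passarino} or a charge-screening weight~\cite{jadach}, the
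last with a quoted precision of 2\%. None of them contains the complete
$O(\alpha)$ correction. The $O(\alpha)$ correction to the subprocess
$e\gamma\to\nu W$ is known~\cite{dd}, and it has been singled out as a building
block of such a calculation~\cite{dittmaier}. To use it, one needs the flux of
photons, with the cut on the electron, to the same relative order.

With the cut, this flux is known at lowest order~\cite{fmnr}. Its radiative
corrections were studied for untagged electrons in ref.~\cite{notag}, and by
Monte Carlo methods for muon-pair production in ref.~\cite{bdk}. The parton
densities of the electron have since reached next-to-leading~\cite{nll} and
next-to-next-to-leading accuracy~\cite{ome,stahlhofen,ss,fs}. They are, however,
summed over the direction of the outgoing electron. The step from these
densities to the single-$W$ signal requires a two-loop coefficient for the
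angular cut, which to the author's knowledge has not been calculated.

That coefficient is the main result of this paper, eqs.~(\ref{I2})--(\ref{C0})
and (\ref{Ivp}). It gives the $O(\alpha^2)$ flux, eq.~(\ref{master}), and it is
the last ingredient of the NNLL formula~(\ref{allorder}). Three ideas are
borrowed. The photon density is written in terms of deep-inelastic structure
functions as in ref.~\cite{lux}. Infrared singularities are isolated by the
projection-to-Born method~\cite{p2b}. The factorization of an angular
measurement on the beam remnant follows ref.~\cite{clz}, where an
energy-weighted measurement is treated at one loop.

Section~\ref{sec:sf} sets up the factorization and Sect.~\ref{sec:an} contains
the calculation. The all-order result and the comparison with eq.~(\ref{old})
are in Sect.~\ref{sec:scale}. Vacuum polarization is added in
Sect.~\ref{sec:vp}. Section~\ref{sec:num} gives checks and the size of the
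corrections, and Sect.~\ref{sec:end} concludes.

\section{Structure Functions with a cut on the electron angle}\label{sec:sf}

The notation is $a=\alpha/2\pi$, $\bar v=1-v$ for any fraction $v$, and
\begin{equation}
K=2E\tan\frac{\theta_c}{2},\qquad L=\ln\frac{K^2}{m^2},\qquad
\ell=\ln\frac{K^2}{\mu^2}.
\end{equation}
The hierarchy $m\ll K\ll M_W$ is assumed, and terms vanishing as a power of
$m/K$ or $K/M_W$ are dropped. For the LEP cut $\cos\theta_c=0.997$ at
$\sqrt s=189$~GeV one has $K=7.33$~GeV. The electron beam is unpolarized. The
other cuts are taken to be infrared safe, symmetric around the beam axis and
inclusive over forward photons. The $W$ is either on shell, or its charged decay
products are kept away from the beams.

Two leading-power factorization formulae are used. Both are instances of the
collinear factorization on which the SF method rests
(see~\cite{stahlhofen,clz}). It is taken as the framework here and is not proved
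anew. The first formula is
\begin{equation}\label{fact}
d\sigma=\int_0^1dx\;\Phi(x,L)\;d\sigma_{\gamma e^+}(xs).
\end{equation}
The cross section $d\sigma_{\gamma e^+}$ is that of a real photon, with all its
own radiative corrections. The flux $\Phi$ is the photon density of the electron
with $\Theta(\theta_c-\theta_e)$ inserted in the sum over final states.

At relative $O(\alpha)$, eq.~(\ref{fact}) omits only the terms in which a second
photon connects the electron line to the other particles. These drop out region
by region. If that photon is hard, the pole in $Q^2$ is lost. If it is collinear
to the electron, it couples to the net charge flow of the other particles, which
is zero. If it is soft at a wide angle, or collinear to another particle, its
couplings to the incoming and outgoing electron cancel up to $O(\theta_c)$.
Coulomb exchange gives a phase, which does not interfere with the Born term.

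The second formula follows from
$\Theta(\theta_c-\theta_e)=1-\Theta(\theta_e-\theta_c)$. The first term is the
inclusive photon density. The second involves transverse momenta of order $K$
or larger. It is unaffected by soft photons and by photons collinear to the
outgoing electron, since they do not change its direction. Its only mass
singularities therefore belong to the incoming electron, and
\begin{equation}\label{match}
\Phi(x,L)=f_\gamma(x,\mu)+\int_x^1\frac{d\xi}{\xi}\,
I\!\left(\frac x\xi,\ell+2\ln\xi\right)f_e(\xi,\mu).
\end{equation}
Here $f_\gamma$ and $f_e$ are $\msb$ densities. The coefficient $I$ is minus the
$\msb$-subtracted flux of a massless electron scattered \emph{outside} the cone.
The shift $2\ln\xi$ appears because that electron has energy $\xi E$. It is
expanded as $I=aI_1+a^2(I_2+I_{\rm vp})+\dots$, where $I_2$ is photonic and
$I_{\rm vp}$ is due to the electron loop.

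In QED with one lepton, the $\msb$ coupling at $\mu=m$ equals the
fine-structure constant up to relative $O(\alpha^2)$, so that eq.~(\ref{match})
at $\mu=m$ has the normalization required in eq.~(\ref{fact}). At this
scale~\cite{nll,ome,stahlhofen,ss}
\begin{align}
f_e(\xi,m)&=\delta(\bar\xi)
-a\left[\frac{1+\xi^2}{\bar\xi}\,(2\ln\bar\xi+1)\right]_++O(a^2),\label{fe}\\
f_\gamma(x,m)&=-a\,p\,(2\ln x+1)+a^2g(x)+O(a^3),\qquad
p\equiv p(x)=\frac{1+\bar x^2}{x}.\label{fg}
\end{align}
The function $g$ is a known combination of polylogarithms of weight up to three,
independent of the cut. It was first obtained in the second paper of
ref.~\cite{ome}. In the present normalization it is $f^{(2)}_{\gamma,e}(x)$ of
eq.~(4.5) of ref.~\cite{ss} at $L_m=0$, electron loop included.

\section{Analytical results}\label{sec:an}

The electron is now massless and the dimension is $4-2\eps$. Let $p_1$, $p_2$
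and $k$ be the momenta of the incoming electron, the outgoing electron and the
radiated photon, and let $q=p_1-p_2-k$, $Q^2=-q^2$. Let $n$ be light-like, along
the positron beam, with $n\cdot p_1=1$. Define
\begin{equation}
x=n\cdot q,\quad \xi=\frac{Q^2}{2p_1\cdot(p_2+k)},\quad
w=\frac{p_1\cdot p_2}{p_1\cdot(p_2+k)},\quad z=\frac x\xi,\quad b=\xi-x,\quad
t=\frac{\bar\xi}{\bar x}.
\end{equation}
Then $b=\xi\bar z=\bar x\bar t$ and $q_T^2=\bar zQ^2$. The abbreviations
\begin{equation}
l_0=\ln x,\quad l_1=\ln\bar x,\quad\lambda=\ell+2l_1,\quad
\tau=\ln t,\quad\tau'=\ln\bar t,\quad\av{F}=\int_x^1d\xi\,F
\end{equation}
are used throughout. The functions $\Li_2$, $\Li_3$ and $S_{12}$ have argument
$\bar x$ when none is shown, with
$S_{12}(v)=\frac12\int_0^vds\,\ln^2(1-s)/s$.

A light-like momentum $v$ at angle $\theta$ to the beam satisfies
$2p_1\cdot v/n\cdot v=4E^2\tan^2(\theta/2)$. The vector $p_B=\xi p_1-q$ is
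light-like. It is parallel to $p_2$ whenever $k$ is soft or collinear to either
electron, and it lies outside the cone if
\begin{equation}\label{proj}
Q^2>\xi\,b\,K^2 .
\end{equation}
The cut is first imposed on $p_B$. The remainder, due to the angle between $p_2$
and $p_B$, is finite and is computed in four dimensions.

\subsection{Contribution with the projected cut}

Condition (\ref{proj}) depends only on $q$, so only the deep-inelastic structure
functions of the electron enter. Let $F_2$ and $F_L$ denote these functions
divided by $\xi$. At lowest order $F_2=\delta(\bar\xi)$ and $F_L=0$. The sum over
the $2-2\eps$ transverse polarizations of the exchanged photon selects
$(1-\eps)(F_2-F_L)+2\bar zF_2/z^2$, and the flux is~\cite{lux}
\begin{equation}\label{lux}
d\Phi=aN_\eps\,\frac{d\xi}{x}\,\frac{dQ^2}{Q^2}
\left(\frac{\mu^2}{\bar zQ^2}\right)^{\eps}
\left[S_\eps F_2-(1-\eps)z^2F_L\right],
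\end{equation}
with $S_\eps=1+\bar z^2-\eps z^2$ and
$N_\eps=e^{\eps\gamma_E}/\Gamma(1-\eps)=1-\zeta_2\eps^2/2+\dots$

One-photon emission contributes
$aN_\eps(\mu^2\xi/Q^2\bar\xi)^\eps\int_0^1dw\,(w\bar w)^{-\eps}h_i$ to $F_i$,
where~\cite{aem}
\begin{equation}\label{hi}
h_2=(1-\eps)\left(\frac{\bar w}{\bar\xi}+\frac{\bar\xi}{\bar w}\right)
+\frac{2w\xi}{\bar w\bar\xi}+2\eps+(6-4\eps)w\xi,\qquad h_L=4(1-\eps)w\xi .
\end{equation}
The $w$ integrals are Beta functions. With the vertex correction added, the
$O(a)$ part of $F_i$ is
$a\,c_\eps(\mu^2/Q^2)^\eps[(\xi/\bar\xi)^\eps H_i+\delta_{i2}H_V\delta(\bar\xi)]$,
where $c_\eps=e^{\eps\gamma_E}\Gamma(1-\eps)/\Gamma(1-2\eps)
=1-3\zeta_2\eps^2/2+\dots$ and
\begin{align}
H_2&=-\frac{1+\xi^2}{\eps\,\bar\xi}
+\frac1{1-2\eps}\left(3+2\xi-\frac{3+\eps}{2\bar\xi}\right),\qquad
H_L=2\xi\,\frac{1-\eps}{1-2\eps},\nonumber\\
H_V&=-\Gamma(1+\eps)\Gamma(1-\eps)\,\frac{2-\eps+2\eps^2}{\eps^2(1-2\eps)} .
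\end{align}
These expressions satisfy $\int_0^1d\xi\,F_2=1$ exactly in $\eps$.

Let $aR_1+a^2R_2$ be the integral of eq.~(\ref{lux}) over the
region~(\ref{proj}). At lowest order
$R_1=N_\eps e^{-\eps\lambda}(p-\eps x)/\eps$, whence
\begin{equation}\label{I1}
I_1=p\,\lambda+x .
\end{equation}
At the next order the non-integer powers of $\xi$ cancel, because
$(\xi/\bar\xi)^\eps\bar z^{-\eps}(\xi b)^{-2\eps}
=\bar x^{-4\eps}t^{-\eps}\bar t^{-3\eps}$. The initial-state singularity is
removed by adding the convolution of $R_1$, taken at energy $\xi E$, with
$P/\eps$, where $P=[(1+\xi^2)/\bar\xi]_+$. This gives
\begin{align}
R_2&=N_\eps\left[\frac{c_\eps\,e^{-2\eps\lambda}}{2\eps}\,{\cal A}
+\frac{e^{-\eps\lambda}}{\eps^2}\,{\cal B}\right],\qquad
{\cal B}=\frac1x\av{P\,\bar t^{-2\eps}S_\eps},\label{R2}\\
{\cal A}&=\frac1x\av{t^{-\eps}\bar t^{-3\eps}
\left[S_\eps H_2-(1-\eps)z^2H_L\right]}+\bar x^{\eps}(p-\eps x)H_V .
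\end{align}
The integrands have the partial fractions
\begin{align}
\frac{(1+\xi^2)S_\eps}{x\bar\xi}&=\frac{2(p-\eps x)}{\bar\xi}
+\omega_0-\eps\omega_1,\label{pf}\\
\frac{S_\eps H_2-(1-\eps)z^2H_L}{x}&=
-\frac{p-\eps x}{\bar\xi}\left[\frac2\eps+\frac{3+\eps}{2(1-2\eps)}\right]
-\frac{\omega_0}{\eps}+r_0+\eps r_1+O(\eps^2),
\end{align}
where
\begin{align}
\omega_0&=2-\frac4x+\frac{2\bar\xi}{x}-\frac{2-x}{\xi}+\frac{x}{\xi^2},&
\omega_1&=\frac x\xi+\frac x{\xi^2},\nonumber\\
r_0&=\frac{10}x-4-\frac{4\bar\xi}x-\frac{6+x}{2\xi}+\frac{5x}{2\xi^2},&
r_1&=\frac{20}x-8-\frac{8\bar\xi}x-\frac5\xi+\frac x{\xi^2}.
\end{align}
The terms in $1/\bar\xi$ require
\[
\int_0^1\!dt\,t^{-1-\eps}\bar t^{-3\eps}
=-\frac1\eps+3\zeta_2\eps+12\zeta_3\eps^2+\dots,\qquad
\int_0^1\!dt\,\frac{\bar t^{-2\eps}-1}{t}=2\zeta_2\eps+4\zeta_3\eps^2+\dots
\]
In $\cal A$ they combine with the vertex correction into
$(p-\eps x)(-\sigma/\eps+\sigma_0+\eps\sigma_1)$, with
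\begin{align}
\sigma&=2l_1+\tfrac32,\qquad \sigma_0=-\tfrac92-8\zeta_2-3l_1-l_1^2,\nonumber\\
\sigma_1&=-9-\tfrac{15}2\zeta_2-24\zeta_3-(8+2\zeta_2)l_1-\tfrac32l_1^2
-\tfrac13l_1^3 .
\end{align}
Hence ${\cal A}=-A_0/\eps+A_1+\eps A_2+\dots$ and
${\cal B}=A_0+\eps B_1+\eps^2B_2+\dots$, where, with $\eta=\tau+3\tau'$,
\begin{align}
A_0&=p\sigma+\av{\omega_0},\nonumber\\
A_1&=p\sigma_0+x\sigma+\av{r_0+\eta\omega_0},&
B_1&=4\zeta_2p-x\sigma-\av{\omega_1+2\tau'\omega_0},\label{AB}\\
A_2&=p\sigma_1-x\sigma_0+\av{r_1-\eta r_0-\tfrac12\eta^2\omega_0},&
B_2&=8\zeta_3p-4\zeta_2x+2\av{\tau'\omega_1+\tau'^2\omega_0}.\nonumber
\end{align}
The expansion of eq.~(\ref{R2}) is then
\begin{equation}\label{R2exp}
R_2=\frac{A_0}{2\eps^2}+\frac{A_1+2B_1}{2\eps}
-\left[\frac{A_0}2\lambda^2+(A_1+B_1)\lambda
-\frac{\zeta_2A_0+A_2}2-B_2\right].
\end{equation}
The poles are removed by the renormalization of $f_\gamma$. The square bracket
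is the contribution of the projected cut to $I_2$.

\subsection{Recoil of the electron against a hard photon}

The outgoing momentum is $p_2=wp_B+\bar w\bar\xi\,p_1+p_\perp$, where $p_\perp$
is orthogonal to $p_1$ and $p_B$ and has azimuth $\phi$. Set $U=w\xi$ and
$V=\bar w\bar\xi$. Then
\begin{align}
y&\equiv n\cdot p_2=U\bar z+V+2\sqrt{UV\bar z}\,\cos\phi,\nonumber\\
\tilde y&\equiv y+2x\,p_2\cdot q/Q^2=U+V\bar z+2\sqrt{UV\bar z}\,\cos\phi .
\end{align}
The massless tree-level Compton tensor~\cite{kmf} is proportional to
$[T(p_1)+T(p_2)]/(p_1\cdot k\;p_2\cdot k)$. Here
$T^{\mu\nu}(v)=\hat v^\mu\hat v^\nu-\hat g^{\mu\nu}(v\cdot q)^2/Q^2$, and a hat
denotes projection orthogonal to $q$. The transverse polarization sum of $T(v)$
equals $(Q^2/2x^2)[(n\cdot v)^2+(n\cdot v+2x\,v\cdot q/Q^2)^2]$. Therefore
\begin{equation}\label{real}
d\Phi=\frac{a^2}{x}\,\frac{dQ^2}{Q^2}\,d\xi\,dw\,\frac{d\phi}{2\pi}\;
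\frac{1+\bar z^2+y^2+\tilde y^2}{V}.
\end{equation}
The numerator is $W_0+W_1\cos\phi+W_2\cos2\phi$, with
\begin{align}
W_0&=(1+\bar z^2)(1+U^2+V^2)+8UV\bar z,\nonumber\\
W_1&=4(1+\bar z)(U+V)\sqrt{UV\bar z},\qquad W_2=4UV\bar z .
\end{align}
At $\eps=0$ one has $W_0/V=(1+\bar z^2)h_2-z^2h_L$, which fixes the
normalization of eq.~(\ref{real}).

The electron is inside the cone for $Q^2<\xi bK^2\,y/(U\bar z)$. The $Q^2$
integral of the difference between the true and the projected cut is thus
\begin{equation}
\ln\frac{y}{U\bar z}=\ln\left|1+\varrho\,e^{i\phi}\right|^2
=\ln\max(1,\varrho^2)+2\varrho_<\cos\phi-\varrho_<^2\cos2\phi+\dots,
\end{equation}
where $\varrho^2=V/(U\bar z)=\bar wt/(w\bar t)$ and
$\varrho_<=\min(\varrho,1/\varrho)$. This factor vanishes like $\sqrt V$ in all
singular limits, so the remaining integral converges absolutely. Only the three
harmonics shown survive the $\phi$ integration. With $Z=\min(V,U\bar z)$, the
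contribution to $I_2$ is
\begin{equation}
\Delta=\frac1x\int_x^1\!d\xi\int_0^1\frac{dw}{V}
\left[\Theta(t-w)\,W_0\ln\varrho^2+4(1+\bar z)(U+V)Z-2Z^2\right].
\end{equation}
Integration by parts gives
\[
\int_0^tdw\,\ln\varrho^2\left\{\frac1{\bar w},\;1,\;w\right\}
=\left\{J,\;-\tau',\;-\frac{t+\tau'}2\right\},\qquad
J=\Li_2(t)+\frac{\tau'^2}2 .
\]
The $w$ integral of the term with the logarithm is then
\[
(1+\bar z^2)\left[\frac{1+\xi^2}{\bar\xi}J+\frac{\xi^2}{2\bar\xi}(3\tau'+t)
+\frac{\bar\xi}2(t-\tau')\right]-4b(t+\tau'),
\]
and that of the other two terms is
\[
-\frac{2b(2\xi+b)}{\bar\xi}\left(\tau'+t+\frac{t^2}2\right)
+2(1+\bar z)\left[\xi(1-t^2)+\bar xt\bar t\,\right]-\bar\xi\,\bar t^{\,2}.
\]
In partial fractions their sum gives
\begin{align}
\Delta={}&\av{\left(\frac{2p}{\bar\xi}+\omega_0\right)J}
+\frac1x\av{\left(\frac{3-8\bar x-\bar x^2}{2\bar\xi}+2\bar x
+\frac{2x+x^2}{2\xi}-\frac{x^2}{2\xi^2}\right)\tau'}\nonumber\\
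&+\frac1x\av{2\bar\xi-\bar x-\frac x\xi+\frac{x^2}{2\bar x\xi^2}} .\label{Dint}
\end{align}

\subsection{The master formula}

Since $2\tau\tau'=\tau^2+\tau'^2-(\tau-\tau')^2$, all the remaining integrals
are given by Table~\ref{tab:int} and by
\[
\av{\tau'/\bar\xi}=-\zeta_2,\qquad\av{\tau\tau'/\bar\xi}=\zeta_3,\qquad
\av{J/\bar\xi}=2\zeta_3 .
\]
In the table
\[
T_2=-\Li_2(-\bar x/x)=\Li_2+\tfrac12l_0^2,\qquad
T_3=-\Li_3(-\bar x/x)=\Li_3-S_{12}-l_0\Li_2-\tfrac16l_0^3 .
\]
The first five rows follow from the integral representation of the
polylogarithms, after an integration by parts in the last column. In the sixth
row, the last two entries are second derivatives at $s=0$ of
$\av{(\bar t/t)^s/\xi}=\pi(1-x^s)/\sin\pi s$ and
$\av{(\bar t/t)^sx/\xi^2}=\bar xx^s\pi s/\sin\pi s$. The last row follows by
parts from $dJ/dt=-\tau'/(t\bar t)$. For its third entry this gives
$-x\,d\av{J/\xi}/dx=\zeta_2+T_2$, which is integrated from $x=1$.

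\begin{table}[ht]
\caption{The integrals $\av{FG}$, with $F$ in the rows and $G$ in the columns.}
\label{tab:int}
\[
\begin{array}{|c||c|c|c|c|}\hline
 &1&\bar\xi&1/\xi&x/\xi^2\\\hline
1&\bar x&\bar x^2/2&-l_0&\bar x\\
\tau&-\bar x&-\bar x^2/4&-\Li_2&xl_0\\
\tau'&-\bar x&-3\bar x^2/4&-T_2&l_0\\
\tau^2&2\bar x&\bar x^2/4&2\Li_3&2x\Li_2\\
\tau'^2&2\bar x&7\bar x^2/4&2T_3&2T_2\\
(\tau-\tau')^2&2\zeta_2\bar x&\zeta_2\bar x^2&-l_0^3/3-2\zeta_2l_0&
\bar x(l_0^2+2\zeta_2)\\
J&\zeta_2\bar x&(\zeta_2+1)\bar x^2/2&-2S_{12}-l_0\Li_2-l_0^3/6-\zeta_2l_0&
\bar x(\zeta_2+T_2)\\\hline
\end{array}
\]
\end{table}

The recoil term (\ref{Dint}) becomes
\begin{equation}\label{Delta}
\Delta=4\zeta_3p+(2-x)\left[2S_{12}+l_0\Li_2+\frac{l_0^3}6+\zeta_2l_0\right]
-\frac{3x}2(T_2+\zeta_2)+\frac{1+l_0}2-\frac{\bar x^2}x .
\end{equation}
Adding it to the square bracket of eq.~(\ref{R2exp}) gives the two-loop
coefficient of the angular cut,
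\begin{equation}\label{I2}
I_2=\tfrac12A_0\lambda^2+C_1\lambda+C_0 ,
\end{equation}
where $C_1=A_1+B_1$ and $C_0=\Delta-(\zeta_2A_0+A_2)/2-B_2$. Explicitly,
\begin{align}
A_0={}&2p\,l_1+(2-x)l_0+2-\frac x2,\\
C_1={}&-p\,(l_1^2+3l_1+4\zeta_2)+(2-x)\left(2\Li_2+\frac{l_0^2}2\right)
+\left(4+\frac{5x}2\right)l_0+\frac5x-\frac{15}2-2x,\\
C_0={}&p\left(\frac{l_1^3}6+\frac{3l_1^2}4+4l_1+8\zeta_3+6\zeta_2\right)
-\frac x2(l_1^2+3l_1)\nonumber\\
&+(2-x)\left(4S_{12}-4\Li_3+3l_0\Li_2+\frac{l_0^3}4-\zeta_2l_0\right)
+\left(8+\frac{7x}2\right)\Li_2\nonumber\\
&+\left(\frac52+\frac{11x}8\right)l_0^2+\frac{5x-1}4\,l_0
-\left(4+\frac x2\right)\zeta_2-\frac{27}x+37-\frac{29x}4 .\label{C0}
\end{align}

The electron mass is restored by setting $\mu=m$ in eq.~(\ref{match}). By
eq.~(\ref{pf}), the convolution of $I_1$ with the $O(a)$ term of eq.~(\ref{fe})
equals
\begin{equation}\label{conv}
-2(l_1^2+l_1-1)(p\lambda+x)-4p\,(2\zeta_3-\kappa\zeta_2)
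-\av{(\kappa+2\tau)\left[(\lambda+2\tau')\omega_0+\omega_1\right]},
\end{equation}
with $\kappa=2l_1+1$. The first term is the end-point part of the plus
distribution, and the last is again given by Table~\ref{tab:int}. The flux of an
electron lost in the cone is therefore
\begin{equation}\label{master}
\boxed{\;\Phi=a\left[p\,(\lambda-2l_0)-\frac{2\bar x}x\right]
+a^2\left[\frac{A_0}2\lambda^2+c_1\lambda+c_0+I_{\rm vp}+g(x)\right]+O(a^3)\;}
\end{equation}
where now $\lambda=\ln(\bar x^2K^2/m^2)$ and
\begin{align}
c_1={}&-p\,(3l_1^2+4\zeta_2)-\left(\frac4x+x\right)l_1
+(2-x)\left(\frac{l_0^2}2-2l_0l_1\right)
+\left(2+\frac{3x}2\right)l_0+\frac5x-\frac{13}2-x,\label{c1}\\
c_0={}&p\left(\frac{l_1^3}6+\frac{3l_1^2}4+8\zeta_2l_1\right)-\frac{5x}2l_1^2
+\left(2-\frac2x+\frac x2\right)l_1\nonumber\\
&+(2-x)\left[4\Li_3-(l_0+4l_1)\Li_2+\frac{l_0^3}4-2l_0l_1(l_0+1)
+3\zeta_2l_0\right]+\frac{7x}2\Li_2\nonumber\\
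&+\left(\frac12+\frac{3x}8\right)l_0^2+\frac{x-9}4\,l_0
+\left(\frac8x-4+\frac{3x}2\right)\zeta_2-\frac8x+10+\frac{11x}4 .\label{c0}
\end{align}
The term $I_{\rm vp}$ is given in eq.~(\ref{Ivp}). The formula holds for
$\bar xK\gg m$, and its $O(a)$ term is the flux of ref.~\cite{fmnr}. Scattering
angles of order $m/E$ are fully included, through $f_\gamma$, so no cut-off on
the radiation scale is needed.

\section{The radiation scale of the electron line}\label{sec:scale}

Consider the photonic corrections at all orders, that is, the cut diagrams in
which the electron line is the only fermion line. The coupling then does not
run. From $O(a^3)$ on, this class includes interference terms with three final
leptons. The cut is understood to apply to each of them, and $f_e$ stands for
the sum of the electron and positron densities.

Moments are defined by $f(N)=\int_0^1dx\,x^{N-1}f(x)$, with ${\rm Re}\,N>1$. The
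evolution equations read
\begin{equation}
\frac{df_e(N)}{d\ln\mu^2}=\gamma(N)f_e(N),\qquad
\frac{df_\gamma(N)}{d\ln\mu^2}=\gamma_\gamma(N)f_e(N).
\end{equation}
Let ${\cal P}=aP+\dots$ be the kernel whose moments are $\gamma(N)$. The left
side of eq.~(\ref{match}) does not depend on $\mu$. Since
$f_e=\delta(\bar\xi)+O(a)$, this implies, order by order,
\begin{equation}\label{rge}
\frac{\partial I(N,\ell)}{\partial\ell}=\gamma_\gamma(N)
+\int_0^1d\xi\,\xi^{N-1}{\cal P}(\xi)\,I(N,\ell+2\ln\xi).
\end{equation}
Because ${\cal P}=O(a)$, eq.~(\ref{rge}) has a unique power-series solution for
given $I(N,0)$. The integral multiplies a constant by $\gamma(N)$, and
$e^{\nu\ell}$ by $\gamma(N+2\nu)$. The solution is therefore
$I=-\rho+[\rho+I(N,0)]\,e^{\hat\gamma\ell}$, where
\begin{equation}\label{recip}
\rho(N)=\frac{\gamma_\gamma(N)}{\gamma(N)},\qquad
\hat\gamma(N)=\gamma\bigl(N+2\hat\gamma(N)\bigr),
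\end{equation}
and $\hat\gamma$ is found by iteration. Inserting it in eq.~(\ref{match}) at
$\mu=m$ gives
\begin{equation}\label{allorder}
\boxed{\;\Phi(N,L)=f_\gamma(N,m)-\rho\,f_e(N,m)
+\left[\rho+I(N,0)\right]f_e(N+2\hat\gamma,m)\;e^{\hat\gamma L}\;}
\end{equation}

The terms $a^nL^n$, $a^nL^{n-1}$ and $a^nL^{n-2}$ of this expression require
$\gamma$ and $\gamma_\gamma$ through $O(a^3)$, and $f_e(N,m)$, $f_\gamma(N,m)$
and $I(N,0)$ through $O(a^2)$. The anomalous dimensions are the moments of the
QCD kernels $P^+_{\rm ns}$ and $P_{gq}$ of ref.~\cite{mvv}, at $C_F=1$ and
$C_A=n_f=0$. The densities are the photonic parts of those in
refs.~\cite{ome,stahlhofen}. Finally, $I(N,0)$ is the moment of $aI_1+a^2I_2$ at
$\lambda=2l_1$. The photonic NNLL series is thus completely determined. Its one
input that does not follow from evolution or from the inclusive densities is
$C_0$.

The second equation in (\ref{recip}) is the reciprocity relation between
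space-like and time-like evolution~\cite{recip}, checked through three loops in
ref.~\cite{mmv}. To that order $\hat\gamma$ is the non-singlet anomalous
dimension of fragmentation functions. Shifted moments of this kind are familiar
from energy correlators~\cite{dmz,clz} and small-radius jets~\cite{smallR}.

The distribution in the electron angle is the derivative with respect to the
cut. For $m/E\ll\theta_e\ll1$, eq.~(\ref{allorder}) gives
\begin{equation}\label{sfform}
\frac{d\Phi(x)}{d\ln\Lambda_-^2}=\int_x^1\frac{d\xi}\xi\,
\hat D(\Lambda_-^2,\xi)\,\varphi\!\left(\frac x\xi\right),\qquad
\Lambda_-=2E\tan\frac{\theta_e}2 .
\end{equation}
The moments of $\hat D$ are $(\Lambda_-^2/m^2)^{\hat\gamma(N)}$, and
$\varphi=ap+a^2(c_1+2l_1A_0)+\dots$ does not depend on the angle. The SF picture
of ref.~\cite{mmnpp} therefore survives at all logarithmic orders, provided the
scale is the one in eq.~(\ref{sfform}), the kernel is $\hat\gamma$ and the Born
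term is replaced by $\varphi$.

The scales (\ref{old}) can now be tested. An LL SF,
$\delta(\bar\xi)+aP\ln(\Lambda^2/m^2)+\dots$, gives at $O(a^2)$
\begin{equation}
\frac{d\Phi}{d\ln\theta_e^2}=a^2\int_x^1\frac{d\xi}\xi\,P(\xi)\,
p\!\left(\frac x\xi\right)\ln\frac{\Lambda^2}{m^2}.
\end{equation}
The first scale in eq.~(\ref{old}) is $\Lambda^2\simeq E^2\theta_e^4/\delta^2$,
so that $d\ln\theta_e^2=\frac12d\ln\Lambda^2$. Integration from $\Lambda=2m$ to
the edge of the cone yields
\begin{equation}\label{oldres}
a^2\,\frac{A_0}4\left[\left(L+\ln\frac{\theta_c^2}{\delta^2}\right)^2
-\ln^24\right].
\end{equation}
The coefficient of $L^2$ is half of that in eq.~(\ref{master}). A
mass-independent choice of $\Lambda_+$ cannot restore the missing logarithm.

The second scale, evaluated after the radiative energy loss, is $Q^2=\xi bK^2$
at the edge of the cone. It reproduces $A_0\lambda^2/2$, but it replaces $c_1$ by
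\begin{equation}\label{naive}
c_1^{\rm naive}=-l_1A_0-2p\,(\zeta_2+\Li_2)+\av{(\tau'+\ln\xi)\,\omega_0}.
\end{equation}
For $x\to1$ this behaves as $-2l_1^2$, whereas $c_1$ behaves as $-3l_1^2$. The
naive scale is thus correct at LL accuracy and not beyond.

\section{Vacuum polarization}\label{sec:vp}

A massless electron loop, with its $\msb$ counterterm, multiplies the
lowest-order integrand of eq.~(\ref{lux}) by
\[
1+\frac{4a}3\left\{\frac1\eps-\left(\frac{\mu^2}{Q^2}\right)^{\eps}
\left[\frac1\eps+\frac53+\eps\left(\frac{28}9-\frac{\zeta_2}2\right)
+\dots\right]\right\}.
\]
The integral over $Q^2>\bar xK^2$ is elementary. With $\lambda'=\lambda-l_1$,
minus its finite part is
\begin{equation}\label{Ivp}
I_{\rm vp}=\frac43\left\{p\left[\frac{\lambda'^2}2-\frac{5\lambda'}3+\frac{14}9
-\frac{l_1^2}4-\frac{5l_1}6\right]-x\left(\frac56+\frac{l_1}2\right)\right\}.
\end{equation}
The effect of the electron mass in the loop is contained in $g$. Let
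$\Delta\alpha'(Q^2)$ be the space-like shift of the coupling due to muons, taus
and hadrons. At this order it adds to eq.~(\ref{master}) the term
\begin{equation}\label{heavy}
2a\int_{m^2x^2/\bar x}^{\bar xK^2}\frac{dQ^2}{Q^2}
\left(p-\frac{2m^2x}{Q^2}\right)\Delta\alpha'(Q^2).
\end{equation}
This is the first-order form of the reweighting by $\alpha^2(Q^2)$ adopted in
ref.~\cite{mmnpp}. The incoming photon in $d\sigma_{\gamma e^+}$ couples with
$\alpha(0)$.

\section{Checks and size of the corrections}\label{sec:num}

\subsection{Checks}

\emph{Poles.} The poles of eq.~(\ref{R2exp}) do not depend on the cut, as
eq.~(\ref{match}) requires. Twice the residue of the single pole must be the
two-loop $e\to\gamma$ kernel. Equation~(\ref{AB}) and Table~\ref{tab:int} give
\[
A_1+2B_1=-p\,(l_1^2+3l_1)-2xl_1-\left(1-\frac x2\right)l_0^2
+\left(2+\frac{7x}2\right)l_0-\frac52-\frac{7x}2 ,
\]
and the integral of Sect.~\ref{sec:vp} gives $-4x/3-p\,(20/9+4l_1/3)$. These are
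the $C_F^2$ and $C_FT_Rn_f$ terms of the known kernel~\cite{fp}.

\emph{The limit $x\to0$.} Here the photonic correction can be found
independently, in four dimensions and with a massive electron. Only the current
component along $n$ contributes. The normalization of the light-cone wave
function then makes real and virtual corrections cancel at fixed $q_T$. As a
result the photonic part of $g$ has no $1/x$ term, and the correction to $\Phi$
is real emission weighted by $\Theta(K-E\theta_e)-\Theta(K-q_T)$.

Represent the directions of the electron and the photon by complex numbers
$\vartheta_e$ and $\vartheta_\gamma$, with $|\vartheta_e|=\theta_e$, and put
$v=1-\vartheta_e/\vartheta_\gamma$. Then $q_T=E\theta_e|1-yv|/|1-v|$, and away
from the collinear regions
\[
x\,d\Phi=2a^2\,\frac{1+y^2}{\bar y}\,dy\,\frac{d\theta_e^2}{\theta_e^2}\,
\frac{d^2v}{\pi|v|^2}.
\]
Take $1\ll R\ll K/m$. For $|v|<R$ the $\theta_e$ integral gives
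$\ln(|1-yv|^2/|1-v|^2)$, which vanishes at the final-state collinear point
$v=0$. The $v$ integral then gives $2\ln y\,(\ln y+\ln R^2)$. For $|v|>R$ the
photon lies within an angle $\theta_e/R$ of the beam, $q_T=yE\theta_e$, and the
emission probability is
$a\,dy\,[(1+y^2)\ln(E^2\theta_e^2/R^2m^2)-2y]/\bar y$. Its weighted $\theta_e$
integral is $2a\,dy\ln y\,[(1+y^2)(L-\ln R^2-\ln y)-2y]/\bar y$. The parameter
$R$ cancels in the sum, and the $O(a^2)$ photonic term of $x\Phi$ tends to
\begin{equation}
4\int_0^1dy\,\frac{\ln y}{\bar y}\left[(1+y^2)L-2y\right]
=(5-8\zeta_2)L+8\zeta_2-8 .
\end{equation}
Equations (\ref{c1}) and (\ref{c0}) give $xc_1\to5-8\zeta_2$ and
$xc_0\to8\zeta_2-8$, while $xA_0\to0$. This tests the constants in
eqs.~(\ref{R2exp}), (\ref{Delta}) and (\ref{conv}) together.

\emph{The limit $x\to1$.} The Born flux tends to $a\lambda$ with no constant, so
the leading soft logarithms are expected to come with a factor $\lambda$. The
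$\lambda$-independent terms of order $l_1^3$ and $l_1^2$ are
$l_1^3/6-7l_1^2/4$ in $c_0$, $l_1^2/3$ in $I_{\rm vp}$, and
$-l_1^3/6+17l_1^2/12$ in the function $g$ of ref.~\cite{ss}. Their sum vanishes.

\subsection{Size of the corrections}

Table~\ref{tab:num} is obtained by inserting the LEP values $L=19.14$ and
$\delta=5^\circ$ in the closed formulae. It shows the logarithmic photonic terms
only. The term $c_1\lambda$ is more than half as large as the leading one. The
first scale of eq.~(\ref{old}) misses between 0.7\% and 1.7\% of the flux at
these points, and the naive scale between 0.1\% and 0.3\%. The close agreement
between the two prescriptions reported in ref.~\cite{mmnpp} refers to both beams
together, and their positron scales also differ.

\begin{table}[ht]
\caption{Logarithmic $O(a^2)$ photonic terms, in per cent of the Born flux, for
$\sqrt s=189$~GeV and $\cos\theta_c=0.997$. The last two columns refer to the
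two scales of eq.~(\ref{old}).}
\label{tab:num}
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}\hline
$x$&$A_0\lambda^2/2$&$c_1\lambda$&sum&eq.~(\ref{oldres})&
$A_0\lambda^2/2+c_1^{\rm naive}\lambda$\\\hline
0.2&$-0.55$&$-0.44$&$-0.99$&$-0.28$&$-0.88$\\
0.5&$-1.10$&$-0.64$&$-1.74$&$-0.62$&$-1.52$\\
0.8&$-2.02$&$-1.06$&$-3.08$&$-1.42$&$-2.80$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}\label{sec:end}

The radiation from the lost electron in single-$W$ production has been
calculated at leading power in $m/K$ and $K/M_W$. Equations (\ref{master}) and
(\ref{heavy}) give its complete first-order correction for any photon energy
fraction. Equation (\ref{allorder}) sums the photonic corrections two
logarithmic orders beyond the LL treatment. Neither result contains an
adjustable scale, a resolution angle or a cut-off.

For an on-shell $W$, inserting this flux and the $O(\alpha)$ cross section of
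ref.~\cite{dd} in eq.~(\ref{fact}) determines the whole relative $O(\alpha)$
correction at leading power. The positron scale $\Lambda_+$ is then needed only
from the next order on. In a tree-level generator the electron-line correction
can be applied as an $x$-dependent weight, the ratio of $\Phi$ to its Born term,
which retains the Born-level power corrections. The same flux serves any other
photon-induced process with an anti-tagged lepton.

Some contributions are not covered. The one-loop correction to the off-shell
subprocess $\gamma e^+\to\bar\nu_eu\bar d$ has not been computed here. The
all-order formula omits additional fermion loops, in particular real pair
emission, which starts at $O(\alpha^3)$ in the flux and depends on how soft pairs
are vetoed. A veto on forward photons would require a different coefficient $I$.

\end{document}
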